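# Ferromagnetic domain walls at arbitrarily small polydispersity in the SWAP spin-glass ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the SWAP ensemble of Ising spin glasses, whose spins carry exchangeable lengths from an interval of width $\Delta$. Simulations in two dimensions found ferromagnetic domain walls at $\Delta=1$ and suggested that the spin glass survives slow annealing below a threshold $\Delta_c$. We prove that there is no such threshold in low-temperature equilibrium. For $\pm J$ bonds on the square lattice, every sufficiently small $\Delta>0$ and every temperature $0<T\le c_0\Delta$, freezing the equilibrated lengths gives a domain-wall energy of at least $TL$ with high probability. For Gaussian bonds, or $\pm J$ bonds with arbitrarily weak Gaussian noise, we treat the joint ground state of signs and lengths. Its domain-wall energy is at least $c\Delta L^{d-1}$ for every $0<\Delta<2$ and every dimension $d\ge2$.

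## I. Introduction

Spin glasses and ferromagnets respond differently when periodic boundary conditions are replaced by antiperiodic ones. A ferromagnet of linear size $L$ pays an energy of order $L^{d-1}$. For independent symmetric bonds, the change has mean zero and size $O(L^{(d-1)/2})$, as shown by Aizenman and Fisher and by Newman and Stein [1].

Alfaro Miranda, Cugliandolo and Tarzia [2] gave the spins lengths that can be exchanged during annealing. Hartmann, Cugliandolo and Tarzia [3] froze the annealed lengths and computed exact domain-wall energies for two-dimensional $\pm J$ samples with $L\le1024$. They found linear growth at $\Delta=1$ and spin-glass scaling at $\Delta=0.2$. They expected a critical value $\Delta_c$ below which even very long annealing leaves a spin glass. The joint ground state of signs and lengths, and higher dimensions, were left open.

Here we prove ferromagnetic scaling for infinitely slow annealing and show that it persists to arbitrarily small $\Delta$. The mechanism is that the lengths are sorted according to the local fields. A wall changes these fields at a number of sites proportional to its area, and frozen lengths cannot adjust.

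The idea that adaptable disorder plants a preferred configuration is not new. It appears in the hidden Mattis phase of Kasai and Okiji [4], in annealed averages [5], in self-planting [6], and in packings stabilized by transient degrees of freedom [7]. We know of no earlier proof of a positive wall tension in the SWAP ensemble, where the signs of the bonds remain quenched.

Section II defines the ensemble, and Sec. III develops the tools. Section IV states and proves the two theorems. Section V discusses their scope.

## II. Models

We use the cylinder $\Lambda=(\mathbb Z/L\mathbb Z)\times\{1,\dots,L\}^{d-1}$ with $N=L^d$ sites. It is periodic in the first direction and free in the others, as in Ref. [3]. Distances are measured in the maximum norm unless stated otherwise, and $B_r(x)$ is the cube of radius $r$ around $x$.

The Hamiltonian is
$$
\mathcal H_J(\sigma,\tau)=-\sum_{\langle ij\rangle}J_{ij}\tau_i\tau_j\sigma_i\sigma_j,\qquad \sigma_i=\pm1. \tag{1}
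$$
The $J_{ij}$ are independent with a common symmetric law, so the overall sign is a convention. A bond is *satisfied* if $J_{ij}\sigma_i\sigma_j>0$.

We draw $N$ lengths independently and uniformly from $[\tau_-,\tau_+]$, where $\tau_\pm=1\pm\Delta/2$, and order them as $\ell_1<\dots<\ell_N$. The variable $\tau$ is an arrangement of these lengths on the sites. Site $i$ has *rank* $t$ if $\tau_i=\ell_t$. By the Glivenko–Cantelli theorem,
$$
\max_t|\ell_t-\tau_--\Delta t/N|\to0\quad\text{in probability}. \tag{2}
$$

Let $P_J$ be the Gibbs measure on pairs $(\sigma,\tau)$ at temperature $T$, with partition function $Z_J$ and free energy $F_J=-T\ln Z_J$. At $T=0$ we put $F_J=\min_{\sigma,\tau}\mathcal H_J$ and call a minimizer a *joint ground state*.

The local field is $g_i=\sigma_i\sum_{j\sim i}J_{ij}\sigma_j\tau_j$. Flipping $\sigma_i$ costs $2\tau_ig_i$. Exchanging the lengths of two nonadjacent sites costs
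$$
(\tau_i-\tau_j)(g_i-g_j). \tag{3}
$$
These exchange costs add when all the sites involved are distinct and pairwise nonadjacent.

Let $J'$ be obtained from $J$ by reversing the $L^{d-1}$ bonds that cross one seam of the cylinder. Sample $\tau$ using the couplings $J$ and freeze it. The domain-wall energy is
$$
\Delta E_0=\min_\sigma\mathcal H_{J'}(\sigma,\tau)-\min_\sigma\mathcal H_J(\sigma,\tau), \tag{4}
$$
which is positive for a ferromagnet. We write $\Delta F(T_1)$ for the corresponding difference of Ising free energies at temperature $T_1$, with the same frozen $\tau$. Thus $\Delta F(0)=\Delta E_0$.

Square brackets denote the average over all randomness. "With high probability" (w.h.p.) means with probability tending to one as $L\to\infty$ at fixed $\Delta$ and $T$.

## III. Methods

### A. Slow Annealing

The algorithm of Ref. [3] uses Metropolis flips and swaps with the schedule $T(t)=T_0(1-t/t_f)^2$. For fixed $L\ge4$ the chain is finite, irreducible and aperiodic, and it mixes uniformly on every interval $[T,T_0]$ with $T>0$. As $t_f\to\infty$, its law on reaching $T$ therefore tends to $P_J$.

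In the same limit, the final configuration is a joint ground state. To see this, put $w_T=e^{-(\mathcal H_J-\min\mathcal H_J)/T}$. If the law of the chain is at least $cw_T$ pointwise, this remains true after lowering $T$ and after a Metropolis step. Equilibrating at a sufficiently small $T$ makes $c$ arbitrarily close to the inverse number of minimizers.

### B. Domain Walls

A set $K$ of bonds is *closed* if every plaquette contains an even number of its bonds. A closed set meets all straight rings around the cylinder with the same parity, and we call it *even* or *odd* accordingly. Inside a cube it has the form $\{\langle ij\rangle:\eta_i\ne\eta_j\}$ for some signs $\eta_i$.

Let $J^K$ be $J$ with the bonds of $K$ reversed, and let $g_i^K$ be the field computed with $J^K$. Then $J^K$ is gauge equivalent to $J$ for even $K$ and to $J'$ for odd $K$. For fixed $(\sigma,\tau)$ define
$$
X(K)=\mathcal H_{J^K}-\mathcal H_J=2\sum_{\langle ij\rangle\in K}J_{ij}\tau_i\tau_j\sigma_i\sigma_j .
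$$
Summing over spins is equivalent to summing over closed sets, so
$$
e^{-\Delta F(T_1)/T_1}=\frac{\sum_{K\ \rm odd}e^{-X(K)/T_1}}{\sum_{K\ \rm even}e^{-X(K)/T_1}}. \tag{5}
$$

A wall has no tension when the lengths are allowed to readjust. This is the bound of Ref. [1], whose proof carries over.

**Lemma 1.** *For $T\ge0$, $[(F_{J'}-F_J)^2]\le64[J_{ij}^2]L^{d-1}$.*

*Proof.* Condition on the lengths $\ell_t$ and on the bonds outside the seam. Then $F_J$ and $F_{J'}$ have the same law. Each is $4$-Lipschitz in every seam bond, so the Efron–Stein inequality [8] bounds each conditional variance by $16[J_{ij}^2]L^{d-1}$. ∎

### C. Detecting a Wall

Call a site *quiet* if none of its bonds is in $K$, and a *leaf* if exactly one is. The field changes at a leaf. At other sites the changes can cancel, as on a diagonal staircase. We show that a wall without leaves must meet rare local patterns of the disorder.

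Fix $r\ge0$ and $p_0>0$. Mark the bonds of $\mathbb Z^d$ independently, each with probability at least $p_0$. A site $z$ is a *detector* if all bonds with an endpoint in $B_r(z)$ are marked. For $R>r$ put $Q(x)=B_{3dR}(x)$.

**Lemma 2.** *There is an event "$x$ is good", determined by the marks in $Q(x)$, whose failure probability decays faster than every power of $R$ and which has the following property. If $x$ is good and is not quiet for a closed set $K$, then $B_{(2d+1)R}(x)$ contains a leaf or a detector that is not quiet.*

The proof adapts the bootstrap-percolation arguments of van Enter and Schonmann [9].

*Proof.* The events constructed below are increasing in the marks, so we may take all marking probabilities equal to $p_0$.

*Simplices.* Let $\Sigma_k(n)=\{v\in\mathbb Z_{\ge0}^k:\sum_av_a=n\}$. Consider a copy in $\mathbb Z^d$, placed by a translation and a choice of signed coordinate axes. Occupy its detectors and iterate this rule: for $w\in\Sigma_k(n-1)$, if all but one of $w+e_1,\dots,w+e_k$ are occupied, occupy the last. The copy *fills* if every site becomes occupied. Let $u_k(n)<1$ be the probability that it does not.

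We claim that $u_k(n)$ decays faster than every power of $n$. For $k=1$ it vanishes when $n\ge1$.

For $k\ge2$, suppose a subsimplex $\{v\ge b\}$ is occupied and $b_a>0$. Lowering $b_a$ by one adds a facet, which is a copy of a simplex $\Sigma_{k-1}$. In the rule for this facet, $w+e_a$ is already occupied. Hence the subsimplex grows whenever the facet fills.

Growing from a corner and applying Harris's inequality [10] gives, for every $n$,
$$
1-u_k(n)\ge q_0:=\Pr(z\text{ is a detector})\prod_{t\ge1}(1-u_{k-1}(t))>0 .
$$
Along an edge of $\Sigma_k(n)$ there are at least $c\sqrt n$ subsimplices of side $\lceil\sqrt n\rceil$ that depend on disjoint sets of marks. It suffices that one of them fills and that all facets of side at least $\sqrt n$ fill. Therefore
$$
u_k(n)\le(1-q_0)^{c\sqrt n}+k(n+1)^k\sup_{t\ge\sqrt n}u_{k-1}(t),
$$
which proves the claim by induction.

*Spheres.* Split the $\ell^1$-sphere of radius $n+1$ around $y$ into faces according to the signs $+,-,0$ of the coordinates relative to $y$. A face with $k$ nonzero coordinates is a copy of $\Sigma_k(n+1-k)$. Say that the sphere fills if all its faces do.

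Call $x$ good if, for some $y\in B_R(x)$, all spheres around $y$ of radii $1,\dots,2dR$ fill. By Harris's inequality, a given center succeeds up to radius $\sqrt R$ with probability bounded away from zero. There are at least $c\sqrt R$ centers for which these events are independent. A union bound handles the larger spheres and gives the stated failure probability.

*Propagation.* Suppose that $x$ is good, that $B_{(2d+1)R}(x)$ has no leaf, and that all its detectors are quiet. Represent $K$ by signs $\eta$ with $\eta_y=1$, and assume $\eta=1$ on the $\ell^1$-ball of radius $n$.

Treat the faces of the next sphere in order of decreasing $k$. Every detector on a face has a neighbor in the ball, so it has $\eta=1$. A point $w$ of the rule corresponds to a site on the sphere of radius $n$. That site has $k$ neighbors on the current face. Its other neighbors lie in the ball or on faces already treated. Since it is not a leaf, the rule propagates the value $\eta=1$.

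Thus $\eta=1$ on the ball of radius $2dR$. This ball contains $x$ and its neighbors, so $x$ is quiet. ∎

To define goodness near the free boundary, we extend the disorder independently beyond it. Two bonds are adjacent if they share a plaquette. Put $D=7dR$.

**Lemma 3.** *Suppose goodness of $x$ depends only on the bonds in $Q(x)$ and fails with probability at most $R^{-5d}$. If $R$ is large enough, there is $\rho=\rho(d,R)>0$ such that w.h.p. every connected set $\gamma$ of at least $L/2$ bonds has at least $\rho|\gamma|$ good endpoints at mutual distances greater than $D$.*

*Proof.* Take a maximal set of endpoints at mutual distances greater than $D$. It has $k\ge|\gamma|/(2d(2D+1)^d)$ elements and is connected by steps of length at most $3D$. Traversing a spanning tree shows that there are at most $N(6D+1)^{2dk}$ such sets.

The cubes $Q(x)$ of such a set are disjoint. At least half of its sites are therefore bad with probability at most $2^kR^{-5dk/2}$. For large $R$, the product of these two bounds is at most $N2^{-k}$. Its sum over $k\ge cL$ tends to zero. ∎

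## IV. Results

### A. Domain-Wall Energy

**Theorem 1 (joint ground states).** *Let $d\ge2$. Assume that the bond law is symmetric, has finite variance, has no atom at zero, and has support $\mathbb R$. For every $\Delta_1<2$ there is $c>0$ such that, for each $0<\Delta\le\Delta_1$, w.h.p. the lengths of every joint ground state give*
$$
\Delta E_0\ge c\,\Delta\,L^{d-1}.
$$

This covers Gaussian bonds, and $\pm1$ bonds with independent Gaussian noise of any positive variance.

**Theorem 2 (bimodal bonds).** *Let $d=2$ and $J_{ij}=\pm1$. There are absolute constants $\Delta_0,c_0>0$ with the following property. If $0<\Delta\le\Delta_0$ and $0<T\le c_0\Delta$, and the lengths are sampled from $P_J$ and frozen, then w.h.p.*
$$
\Delta F(T_1)\ge TL\qquad\text{for all }0\le T_1\le T .
$$

The quantity $|\Delta E_0|$ is at most eight times the sum of $|J_{ij}|$ over the seam. Both theorems therefore show that $[\Delta E_0]$ has exact order $L^{d-1}$. In the notation of Ref. [3], $\tilde\theta=d-1$.

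### B. Joint Ground States

We prove Theorem 1. Put $m=1-\Delta_1/2$, so that all lengths lie in $[m,2]$. The constants below do not depend on $\Delta$.

Let $(\sigma,\tau)$ be a joint ground state, and let $K$ minimize $X$ among odd sets. Then $\Delta E_0=X(K)$. At fixed $\tau$, the signs $\sigma$ are optimal for both $J$ and $J^K$. Hence $g_i\ge0$ and $g_i^K\ge0$ at every site.

*Step 1: many fields change.* Color the bonds with colors $1,\dots,4d$ so that bonds sharing a site have different colors. Put $\lambda=8d/m$ and $r=0$. Mark a bond of color $a$ if $|J_{ij}|\in[\lambda^a,2\lambda^a]$. Full support gives $p_0>0$.

At a detector that is not quiet, let $a$ be the largest color among its bonds in $K$. Then
$$
|g_i-g_i^K|\ge2\bigl(m\lambda^a-4(2d-1)\lambda^{a-1}\bigr)\ge2 .
$$

Add to the definition of goodness the condition $\delta_0\le|J_{ij}|\le1/\delta_0$ throughout $Q(x)$. Lemma 3 applies if we choose first $R$ large and then $\delta_0<1$ small.

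Restrict $K$ to the cylinder of sites farther than $D$ from the free boundary. Its connected components are closed in that cylinder, and at least one is odd. An odd component meets every ring there, so it has at least $(L/2)^{d-1}$ bonds.

Lemmas 2 and 3 now give, w.h.p., a set $I$ of $\lceil\rho(L/2)^{d-1}\rceil$ pairwise nonadjacent sites with
$$
|g_i-g_i^K|\ge\delta:=2m\delta_0,\qquad 0\le g_i,\,g_i^K\le G:=4d/\delta_0 . \tag{6}
$$

*Step 2: intermediate fields are available.* Consider the finitely many intervals $(s\delta/4,(s+1)\delta/4)$ with integer $0\le s\le4G/\delta$. We claim that, for some $q>0$, w.h.p. each of them contains both $g_j$ and $g_j^K$ for at least $qN$ sites $j$.

Let $b$ be the midpoint of one interval. For a site $j$, put $y=j+e_1$ and require

- $\bigl||J_{jy}|-b/\tau_+\bigr|<\zeta$;
- $|J_{y,y+e_1}|>M$;
- modulus less than $\zeta$ for all other bonds at $j$ and $y$.

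For fixed $\zeta$ and $M$, full support bounds the probability of this pattern below, uniformly in $\Delta$. By Chebyshev's inequality it occurs w.h.p. at a positive fraction of the sites.

We have $g_y\ge mM-O(1)$. Also $\sum_ig_i\le4\sum_{\langle ij\rangle}|J_{ij}|\le CN$ w.h.p. For large $M$, at most $\zeta N$ sites therefore have a field as large as $g_y$. By Eq. (3) and optimality, every other site not adjacent to $y$ has a length below $\tau_y$. Equation (2) gives $\tau_y\ge\tau_+-3\zeta$.

Since $g_j$ and $g_j^K$ are nonnegative, both differ from $|J_{jy}|\tau_y$ by at most $4d\zeta$. Both thus equal $b+O(\zeta)$, which proves the claim for small $\zeta$.

*Step 3: exchanges lower the antiperiodic energy.* Let $i\in I$. By Eq. (6), one of the intervals lies between $g_i$ and $(g_i+g_i^K)/2$. Let $j$ be one of the $qN$ sites for that interval, not adjacent to $i$.

Optimality for $J$ and Eq. (3) show that $\tau_j-\tau_i$ has the sign of $g_j-g_i$. The difference $g_i^K-g_j^K$ has that same sign and has modulus at least $\delta/2$. Exchanging the two lengths therefore lowers $\mathcal H_{J^K}$ by at least $|\tau_i-\tau_j|\delta/2$.

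By Eq. (2), at least $qN/3$ choices of $j$ have $|\tau_i-\tau_j|\ge q\Delta/4$. Since $|I|=o(N)$, we can choose such partners successively for all $i\in I$, keeping all sites distinct and nonadjacent. Performing all the exchanges gives
$$
F_{J'}\le F_J+\Delta E_0-q\delta\Delta|I|/8 .
$$
Lemma 1 gives $F_{J'}-F_J=o(L^{d-1})$ in probability, and Theorem 1 follows. ∎

### C. Bimodal Bonds: Local Patterns

For $\pm1$ bonds and small $\Delta$, the distribution of the fields has gaps, so Step 2 fails. We will use thermal fluctuations of the ranks instead.

From now on $d=2$. The *class* of a site is the integer $h_i=\sigma_i\sum_{j\sim i}J_{ij}\sigma_j$. It is even away from the free boundary and satisfies
$$
|g_i-h_i|\le2\Delta. \tag{7}
$$
We write $h_i^K$ for the class computed with $J^K$.

A site $x$ is a *bulk* site if $B_{r+1}(x)\subset\Lambda$. It is *stable* if no change of signs in $B_r(x)$ reduces the number of unsatisfied bonds. In that case all classes in $B_r(x)$ belong to $\{0,2,4\}$. We mark the bonds with $J_{ij}=+1$.

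**Lemma 4.** *There is an absolute constant $r$ with the following properties.*

*(i) Let $z$ be a stable detector and let $K$ be closed. If every $i\in B_r(z)$ has $h_i^K=h_i$ and fewer than four bonds in $K$, then $z$ is quiet.*

*(ii) There is a pattern of the bonds meeting $B_r(x)$ for which stability of $x$ forces all three classes $0,2,4$ to occur in $B_r(x)$.*

*Proof.* (i) By assumption, each site of $B_r(z)$ is quiet or has exactly two bonds in $K$, one satisfied and one unsatisfied.

Comparison with constant signs shows that at most $4(2r+1)$ bonds meeting $B_r(z)$ are unsatisfied. For large $r$ there is thus a site $y$, with $|y-z|_1\le r/4$, such that all bonds meeting the $\ell^1$-ball of radius $10$ around $y$ are satisfied. The sites of that ball are quiet, and we take $\eta=1$ there.

Suppose $\eta=1$ on the ball of radius $n$, where $10\le n<r/2$. Consider one side of the sphere of radius $n+1$, omitting its tips. Consecutive sites of this side share an inner neighbor, which is not a leaf. Hence $\eta$ is constant on the side.

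Assume that its value is $-1$. Then every bond of the zigzag between this side and the preceding side is in $K$. Take eight consecutive sites of the zigzag, excluding its ends. They form two diagonal rows of four sites.

The zigzag bonds are alternately satisfied and unsatisfied. They contribute zero to each $h_i$, and $\sigma$ alternates along each row. Consecutive sites in a row share a neighbor off the zigzag, whose contributions to their classes cancel. The four classes in a row therefore sum to at most $2$.

These classes are even and nonnegative, so at most two of the eight are nonzero. Among the eight sites there are three disjoint satisfied zigzag bonds. One of them must join two sites of class zero. Flipping that pair reduces the number of unsatisfied bonds by two, contradicting stability.

Thus $\eta=1$ on all four sides. It also equals one at the four new tips, because the old tips are not leaves. By induction the ball reaches $z$ and its neighbors.

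(ii) Choose $r$ so that also $2r+1=5k$ with $k>20$, and tile $B_r(x)$ by cells of $5\times5$ sites. Put $J_{ij}=-1$ on the bonds going north and east from each cell center, and $+1$ elsewhere. Constant signs leave at most $2k^2+20k<3k^2$ unsatisfied bonds meeting $B_r(x)$. By stability, some cell contains at most two.

That cell has exactly two frustrated plaquettes, northwest and southeast of its center. Its unsatisfied bonds must connect them on the dual lattice. A connection through the exterior of the cell needs at least four bonds. The unsatisfied bonds of the cell are therefore exactly two bonds at its center. The center has class $0$, two of its neighbors have class $2$, and the other two have class $4$. ∎

We fix this $r$. For small enough $\Delta$, a change in $B_r(x)$ that reduces the number of unsatisfied bonds lowers $\mathcal H_J$ by at least $1$. Such changes can be made simultaneously around $k$ sites at mutual distances greater than $2r+1$. The resulting map is at most $C_0^k$-to-one, where $C_0=2^{|B_r|}$. Hence, for any $\pm1$ couplings,
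$$
P_J(\text{these }k\text{ sites are all unstable})\le(C_0e^{-1/T})^k. \tag{8}
$$

### D. Bimodal Bonds: Sorting of the Lengths

W.h.p. the pattern of Lemma 4(ii) occurs around at least $p_1N$ bulk sites, for an absolute constant $p_1>0$. Put $p=p_1/(4|B_r|)$.

Let $A\ge60$ be an integer to be chosen later. Take $\Delta_0$ and $c_0$ small enough that Eq. (8) holds and, for all allowed $\Delta$ and $T$,
$$
\Delta\le\frac1{8A^2},\qquad \frac T\Delta\le\frac p{2A^2},\qquad C_0e^{-1/T}\le T\le\frac1A. \tag{9}
$$
Set $n=\lfloor ATN/\Delta\rfloor$. This is a fixed positive fraction of $N$, and $(A+1)n<pN$. By Eq. (2), we may assume throughout that
$$
|\ell_t-\ell_s-\Delta(t-s)/N|\le T\quad\text{for all }s,t. \tag{10}
$$

For $h\in\{0,2\}$, let $N_h$ be the number of sites of class at most $h$. Let $v_h$ be the number of these sites whose rank exceeds $N_h$. It equals the number of sites of higher class whose rank is at most $N_h$.

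For $a=1,2$, call a configuration *$a$-regular* if

- each of the classes $0,2,4$ contains at least $apN$ sites;
- $v_0$, $v_2$ and the number of sites of negative class are each at most $n/(10a)$.

**Lemma 5.** *A configuration sampled from $P_J$ is $2$-regular w.h.p.*

*Proof.* Let $U$ count the unstable bulk sites. For fixed $k$, Eqs. (8) and (9) give $[U^k]\le(TN)^k+O(N^{k-1})$. Apply Markov's inequality, and let first $L$ and then $k$ tend to infinity. This shows that $U\le n/40$ w.h.p.

Sites of negative class are unstable or belong to the $O(L)$ nonbulk sites, so their number is as required. At least $p_1N/2$ of the patterns have a stable center, so Lemma 4(ii) gives the required class sizes.

Now condition on $J$, the lengths and $\sigma$. The number $v_h^2$ counts the rank pairs $s\le N_h<t$ for which rank $s$ has class above $h$ and rank $t$ has class at most $h$. If the two sites are nonadjacent, exchanging their lengths gains at least $(\ell_t-\ell_s)/2$, by Eqs. (3) and (7).

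Exchanging $k$ prescribed disjoint pairs of ranks is injective. In any configuration, only $O(N^{2k-1})$ of the $k$-tuples of pairs involve repeated or adjacent sites. Hence the conditional mean of $v_h^{2k}$ is at most $S^k+O(N^{2k-1})$, where
$$
S=\sum_{s\le N_h<t}e^{-(\ell_t-\ell_s)/(2T)}\le e^{1/2}\sum_{j\ge1}je^{-j\Delta/(2TN)}\le7(TN/\Delta)^2 .
$$
It follows that $\Pr(v_h>n/20)\le(2800/A^2)^k+o(1)$. Since $A\ge60$ and $k$ is arbitrary, this probability tends to zero. ∎

Call a bulk site *in place* if it is stable and its class and rank $t$ match a row of this table:

| Class | Rank |
|---|---|
| $0$ | $t\le N_0-n$ |
| $2$ | $N_0+n<t\le N_2-n$ |
| $4$ | $t>N_2+n$ |

Every other bulk site is a *defect*.

**Lemma 6.** *Given $\varepsilon>0$, one can choose $A$ so that the following holds under Eqs. (8)–(10) for large $L$. For any $\pm1$ couplings and any set $I$ of $1\le k\le L^{7/4}$ bulk sites at mutual distances greater than $2r+1$,*
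$$
P_J(\text{$1$-regular, and all sites of $I$ are defects})\le\varepsilon^k .
$$

*Proof.* A defect is unstable, or has one of the following types for some $h\in\{0,2\}$:

1. class $h$ and rank $t>N_h+2n$;
2. class $h$ and $N_h-n<t\le N_h+2n$;
3. class $h+2$ and $t\le N_h-2n$;
4. class $h+2$ and $N_h-2n<t\le N_h+n$.

There are nine possibilities in all. We first bound the probability that all sites of $I$ have the same one. Instability is covered by Eq. (8).

For the other types, condition on $\sigma$, which fixes the classes and the $N_h$. We exchange the length of each site of $I$ with that of a partner. Partners are chosen away from the free boundary, so that all sites involved are distinct and nonadjacent. These restrictions exclude only $O(L^{7/4})=o(n)$ candidates at each choice.

Suppose each site has at least $a_1$ possible partners, each exchange costs at most $E$, and each new rank is compatible with at most $a_2$ old ranks. The new arrangement and the old ranks on $I$ determine the old arrangement and the partners. Summing Gibbs weights over all choices therefore bounds the probability by
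$$
\bigl(a_2e^{E/T}/a_1\bigr)^k. \tag{11}
$$

*Type 1.* Take a partner of class at least $h+2$ with rank in $(t-2n,t-n]$. These ranks exceed $N_h$, so regularity gives $a_1=n/2$. We may take $a_2=n$. By Eqs. (7) and (10), each exchange gains at least $(A-2)T(2-4\Delta)\ge AT$. The bound (11) is $(2e^{-A})^k$.

*Type 2.* Take a partner of class at least $h$ with rank in $(N_h-(A+1)n,N_h-n]$. These ranks are positive when $h=0$ and exceed $N_0$ when $h=2$. Regularity gives $a_1=An/2$, and we may take $a_2=3n$. The field of the defect exceeds that of its partner by at most $4\Delta$. Each exchange therefore costs at most
$$
4\Delta\,\bigl(A(A+3)+1\bigr)T\le T .
$$
The bound (11) is $(6e/A)^k$.

*Types 3 and 4.* The same estimates apply with the order reversed. For type 3, use partners of class at most $h$ with rank in $(t+n,t+2n]$. For type 4, use partners of class at most $h+2$ with rank in $(N_h+n,N_h+(A+1)n]$. The latter ranks are below $N_2$ when $h=0$ and below $N$ when $h=2$.

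All nine bounds are at most $(6e/A)^k$. In general, at least $k/9$ sites of $I$ share one of the nine possibilities. The probability in the lemma is thus at most $9\cdot2^k(6e/A)^{k/9}$, which is at most $\varepsilon^k$ for large $A$. ∎

### E. Bimodal Bonds: Cost of a Wall

We now prove Theorem 2. The last step is a Peierls argument with a change of measure, similar to those used on the Nishimori line [11].

Fix $R$ so that Lemmas 2 and 3 apply with our $r$ and $p_0=1/2$. A *crossing path* is a self-avoiding dual path joining the two free boundaries, identified with the bonds it crosses. It is an odd closed set with at least $L$ bonds.

Put $w=\lceil L^{3/2}\rceil$. We consider two kinds of *test pair* $(\gamma,K)$:

- $\gamma$ is a crossing path with $|\gamma|\le2w$, and $K=\gamma$;
- $\gamma$ is a subpath of a crossing path with $w\le|\gamma|\le2w$, and $K$ is obtained by adding, modulo two, vertical dual segments from its start to the lower boundary and from its end to the upper boundary.

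In both cases $K$ is odd, differs from $\gamma$ in at most $2L$ bonds, and has size $o(N)$. Reversing $K$ changes at most $2|K|$ classes. Consequently, $2$-regularity for $J$ implies $1$-regularity for $J^K$ when $L$ is large.

*Good cubes.* There is an absolute constant $\rho_1>0$ such that, w.h.p. over $J$, every test pair has $k=\lceil\rho_1|\gamma|\rceil$ good endpoints of bonds of $\gamma$ with two further properties. They are at mutual distances greater than $D$. Their cubes $Q(x)$ consist of bulk sites and avoid the added segments.

Indeed, the second requirement excludes only $O(L)$ sites. Lemma 3 therefore gives the claim when $|\gamma|\ge CL$, for a large constant $C$. For a shorter crossing path, apply Lemma 3 to a subpath of at least $L/2$ bonds that stays farther than $D$ from the boundary.

Fix such a $J$ and choose the cubes for every test pair. This choice does not depend on $(\sigma,\tau)$. By Lemma 1 we may also assume $Z_{J'}/Z_J\le e^L$.

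*Each cube contains a defect.* Within a chosen cube, no site has four bonds in $K$, since $\gamma$ is self-avoiding. A leaf has $h_i^K\ne h_i$. By Lemmas 2 and 4(i), each cube therefore contains a site that is unstable for $J$ or has $h_i^K\ne h_i$.

A site of the latter kind cannot be in place for both $J$ and $J^K$. Its rank is the same in both cases, and the thresholds $N_h$ move by at most $2|K|<n$.

Thus at least half of the cubes contain a defect for $J$, or at least half contain a defect for $J^K$. Take $\varepsilon<1/(4|Q|)$. Under the corresponding Gibbs measure, Lemma 6 bounds the probability of either event, together with $1$-regularity, by $2^k(|Q|\varepsilon)^{k/2}$.

*Change of measure.* Gauge invariance gives
$$
P_J(\sigma,\tau)=P_{J^K}(\sigma,\tau)\,e^{X(K)/T}\,Z_{J'}/Z_J .
$$
Since $|\gamma|\ge L$, we obtain
$$
P_J\bigl(\text{$2$-regular},\ X(K)\le4T|\gamma|\bigr)\le(1+e^{5|\gamma|})(4|Q|\varepsilon)^{\rho_1|\gamma|/2}. \tag{12}
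$$
Choose $\varepsilon$ so small that the right side is at most $4^{-|\gamma|}$. This choice depends only on $R$ and $\rho_1$. It fixes $A$ through Lemma 6, and then $\Delta_0$ and $c_0$ through Eq. (9).

There are at most $4N3^j$ test pairs with $|\gamma|=j$. Summing Eq. (12) over $j\ge L$ and using Lemma 5 shows that, w.h.p., $X(K)>4T|\gamma|$ for every test pair.

A crossing path longer than $2w$ can be cut into pieces with lengths between $w$ and $2w$. For each piece, the added segments change $X$ by at most $16L\le Tw$ when $L$ is large. Hence, w.h.p.,
$$
X(\gamma)\ge3T|\gamma|\quad\text{for every crossing path }\gamma. \tag{13}
$$

Every odd closed set is the disjoint union of a crossing path and an even closed set. There are at most $L3^j$ crossing paths with $j$ bonds. For $0<T_1\le T$, Eqs. (5) and (13) therefore give
$$
e^{-\Delta F(T_1)/T_1}\le\sum_\gamma e^{-X(\gamma)/T_1}\le e^{-TL/T_1}\,L\sum_{j\ge L}(3e^{-2})^j\le e^{-TL/T_1}
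$$
for large $L$. Letting $T_1\to0$ gives $\Delta E_0\ge TL$ as well. ∎

## V. Summary and Discussion

We have proved ferromagnetic domain-wall scaling in the equilibrated SWAP ensemble. For the two-dimensional $\pm J$ model of Ref. [3], it holds for every sufficiently small $\Delta>0$ and at every sufficiently low positive temperature. There is thus no interval $(0,\Delta_c)$ in which the equilibrated bonds remain a spin glass. For bond laws with full support, the scaling holds in the joint ground state for all $0<\Delta<2$ and all $d\ge2$. This includes $\Delta=0.2$ and $\Delta=1$, as well as three dimensions.

These results do not conflict with the data of Ref. [3]. We take $t_f\to\infty$ before $L\to\infty$ and give no bound on the annealing time. The longest time quoted there for the domain-wall measurement at $\Delta=0.2$ is $10^4$ sweeps. At $L=128$, even $10^7$ sweeps reached a ground state of the frozen bonds in only 30% of the runs. Our theorems suggest that the observed threshold depends on the annealing time and tends to zero as that time grows.

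The proofs have three limitations. The constants are very small and have not been evaluated, so Theorem 2 is not claimed to reach $\Delta=0.2$. Its bound on the tension vanishes with $T$, so the joint ground state for exactly bimodal bonds remains open. Finally, Theorem 1 excludes $\Delta=2$, where the lengths are not bounded away from zero.
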